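\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bv}{\bigvee}
\newcommand{\mc}{\mathrel{\lhd_{\mathtt m}}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\dl}{\mathsf d_{\ell}}
\newcommand{\dr}{\mathsf d_{\rho}}

\title{Relational lattice equations via join-prime atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Database tables form a lattice under the natural join and the inner
  union. Santocanale found four equations valid in these
  \emph{relational lattices}. He proved that a finite atomistic lattice
  satisfies them exactly when each non-trivial minimal join-cover has
  a unique non-join-prime member and the covers are symmetric and
  pairwise complete. We give a short, self-contained proof of this
  theorem. The key observation is that one of the equations, by itself,
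  prevents a join of join-prime atoms from lying above any further
  atom. A second application of the same equation then yields both
  symmetry and pairwise completeness. The proof also shows that two of
  the four equations are redundant on finite atomistic lattices.
\end{abstract}

\maketitle

\section{Introduction}

The tables with column names in a set $A$ and entries in a set $D$ form
a lattice $\mathsf R(D,A)$, as noticed by Tropashko \cite{Tro}. The
meet of two tables is their natural join, which glues together
compatible rows. Their join is the inner union, which collects the rows
of both after discarding the columns they do not share. Litak,
Mikul\'as and Hidders \cite{LMH} investigated the equations of these
\emph{relational lattices}, mainly in a signature with an additional
header constant. In the pure lattice signature, the quasiequational
theory is now known to be undecidable \cite{SanQ} and the equational
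theory to be decidable \cite{SanD}.

Santocanale \cite{San} gave a combinatorial meaning to such equations
by means of minimal join-covers, building on Nation's representation of
finite lattices \cite{Nat}. The atoms of $\mathsf R(D,A)$ are the
columns $a\in A$, which are join-prime, and the rows $f\in D^A$. A
minimal join-cover of a row $f$ consists of a row $g$ and of the set
$C$ of columns where $f$ and $g$ differ. Think of it as a step from $f$
to $g$ labelled by $C$. Such a step can be reversed (\emph{symmetry}),
and it can be cut into two steps along any partition of its label
(\emph{pairwise completeness}). The main theorem of \cite{San} says
that, among finite atomistic lattices, this behaviour of minimal
join-covers is characterized by four equations, named (Unjp), (SymPC),
(VarRL1) and (RMod).

The only earlier proof we know of, the one in \cite{San}, passes
through a characterization of lattices that need not be atomistic. It
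uses all four equations to control the elements of a cover that lie
below the covered element, and deals with covers made of join-prime
elements at the very end. We deal with those covers first. A short
induction, using (SymPC) alone, shows that the only atoms below a join
of join-prime atoms are the joinands. This makes one of the two
joinands on the right of (SymPC) superfluous, and the other one exhibits
symmetry and pairwise completeness at once. Thus (VarRL1) and (RMod)
play no part in this direction. For the converse, we read all four
equations off a single lemma.

Section~\ref{sec:prelim} fixes the notation and states the theorem.
Sections~\ref{sec:one} and~\ref{sec:sympc} lead from the equations to
the properties of covers, and Section~\ref{sec:valid} leads back. No
result from the literature is used in the proof. In
Section~\ref{sec:concl} we give some limiting examples and say which
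ingredients come from earlier work.

\section{Minimal join-covers and the four equations}
\label{sec:prelim}

Until Section~\ref{sec:concl}, $L$ is a finite \emph{atomistic}
lattice, meaning that each element is a join of atoms. Its
join-irreducible elements are its atoms, and $s\leq t$ holds as soon as
every atom below $s$ is below $t$. The letters $p,q,r$ denote atoms,
$\bot$ is the least element, and $\sqcup$ is disjoint union. An atom
$p$ is \emph{join-prime}, briefly \emph{prime}, if $p\leq y\vee z$
implies $p\leq y$ or $p\leq z$. So a prime below the join of a set of
atoms belongs to that set.

A set $X\subseteq L$ is a \emph{join-cover} of $p$ if $p\leq\bv X$, and
it \emph{refines} $Y$ if each member of $X$ is below a member of $Y$. A
join-cover $C$ of $p$ is \emph{minimal}, written $p\mc C$, if it is
contained in every join-cover of $p$ refining it. Any join-cover is
refined by one made of atoms, and a set refining a set $C$ of atoms is
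contained in $C\cup\{\bot\}$. Hence $p\mc C$ just means that $C$ is
minimal under inclusion among the sets of atoms whose join is above
$p$. In particular:
\begin{quote}
  \emph{If $p\leq\bv X$, then some minimal join-cover of $p$ refines
  $X$. If $X$ consists of atoms, this cover is a subset of $X$.}
\end{quote}
The cover $\{p\}$ is called \emph{trivial}. It is the only minimal
join-cover of $p$ containing $p$, and a prime has no other. We write
\[
  p\step{C}q \qquad\text{if $q$ is not prime, $q\notin C$, and
  $p\mc C\cup\{q\}$.}
\]
In this situation $p$ is not prime either.

For a triple of variables $u=(u_0,u_1,u_2)$, the two sides of the
distributive law are
\[
  \dl(u):=u_0\wedge(u_1\vee u_2),\qquad
  \dr(u):=(u_0\wedge u_1)\vee(u_0\wedge u_2).
\]
The four equations of \cite{San}, written as inequalities, are:
\begin{align}
  &x\wedge(\dl(y)\vee\dl(z)\vee w) \tag{Unjp}\label{Unjp}\\
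  &\qquad\leq (x\wedge(\dr(y)\vee\dl(z)\vee w))\vee
              (x\wedge(\dl(y)\vee\dr(z)\vee w)), \notag\\
  &x\wedge(y\vee z) \tag{SymPC}\label{SymPC}\\
  &\qquad\leq (x\wedge(y\vee(z\wedge(x\vee y))))\vee
              (x\wedge(z\vee(y\wedge(x\vee z)))), \notag\\
  &x\wedge((y\wedge z)\vee(y\wedge x)\vee(z\wedge x))
    \leq (x\wedge y)\vee(x\wedge z), \tag{VarRL1}\label{VarRL}\\
  &x\wedge((x\wedge y)\vee\dl(z))
    \leq (x\wedge((x\wedge y)\vee\dr(z)))\vee(x\wedge\dl(z)).
    \tag{RMod}\label{RMod}
\end{align}

\begin{theorem}\label{thm:main}
  For a finite atomistic lattice $L$, the following are equivalent.
  \begin{enumerate}
  \item[(i)] $L$ satisfies \eqref{Unjp}, \eqref{SymPC}, \eqref{VarRL}
    and \eqref{RMod}.
  \item[(ii)] $L$ satisfies \eqref{Unjp} and \eqref{SymPC}.
  \item[(iii)] The minimal join-covers of $L$ have these three
    properties:
    \begin{enumerate}
    \item[(P1)] each non-trivial one has exactly one non-prime member;
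    \item[(P2)] if $p\step{C}q$, then $q\step{C}p$;
    \item[(P3)] if $p\step{C_0\sqcup C_1}q$, then
      $p\step{C_0}r\step{C_1}q$ for some atom $r$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is Santocanale's theorem
\cite[\S6]{San}; (P2) is symmetry and (P3) is pairwise completeness. We
allow $C_0$ or $C_1$ to be empty in (P3). This is harmless, as then
$r=p$ or $r=q$ works. Note that, under (P1), every minimal join-cover
of a non-prime $p$, the trivial one included, has the form
$p\step{C}q$ with $C$ a set of primes.

Clearly (i) implies (ii). We prove that (ii) implies (iii), and then
that (iii) implies (i).

\section{Existence and uniqueness of non-join-prime elements}
\label{sec:one}

Each equation in (ii) accounts for one half of (P1).

\begin{lemma}\label{lem:closed}
  Suppose that $L$ satisfies \eqref{SymPC}. If $S$ is a set of primes,
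  then every atom below $\bv S$ belongs to $S$.
\end{lemma}
\begin{proof}
  We use induction on $|S|$, the case $|S|\leq1$ being clear. Write
  $S=S_0\sqcup S_1$ with both parts non-empty, put $y:=\bv S_0$ and
  $z:=\bv S_1$, and let $p\notin S$ be an atom. By induction, an atom
  below $y$ belongs to $S_0$. It is therefore a prime outside
  $S_1\cup\{p\}$, so it is not below $p\vee z$. Thus
  $y\wedge(p\vee z)=\bot$, and likewise $z\wedge(p\vee y)=\bot$. Now
  \eqref{SymPC}, with $x:=p$, gives
  \[
    p\wedge\bv S\leq(p\wedge y)\vee(p\wedge z)=\bot. \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:one}
  If $L$ satisfies \eqref{Unjp} and \eqref{SymPC}, then \textup{(P1)}
  holds.
\end{lemma}
\begin{proof}
  Let $p\mc C$ be non-trivial. As $p\notin C$, Lemma~\ref{lem:closed}
  shows that $C$ has a non-prime member $q$. Suppose it has another
  one, $r$. Put $y_0:=q$ and choose $y_1,y_2$, neither above $q$, with
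  $q\leq y_1\vee y_2$. Then $\dl(y)=q$ and $\dr(y)=\bot$. In the same
  way choose $z$ with $\dl(z)=r$ and $\dr(z)=\bot$. For $x:=p$ and
  $w:=\bv(C\setminus\{q,r\})$, equation \eqref{Unjp} reads
  \[
    p\leq(p\wedge(r\vee w))\vee(p\wedge(q\vee w)).
  \]
  Both joinands are $\bot$ by the minimality of $C$, a contradiction.
\end{proof}

\section{Reversing and splitting a cover}
\label{sec:sympc}

Symmetry and pairwise completeness both come from the next lemma.

\begin{lemma}\label{lem:split}
  Suppose that $L$ satisfies \eqref{Unjp} and \eqref{SymPC}. If
  $p\step{C_0\sqcup C_1}q$, then there is an atom $r\leq p\vee\bv C_0$
  such that $p\step{C_0}r\step{C_1}q$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:one} we may use (P1). In particular, $C_0$ and
  $C_1$ consist of primes. Put
  \[
    y:=\bv C_0,\qquad z:=q\vee\bv C_1,\qquad t:=z\wedge(p\vee y).
  \]
  Since $p$ and $q$ are not prime, a prime below $p\vee y$ belongs to
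  $C_0$, and a prime below $p\vee z$ belongs to $C_1$. So there is no
  prime below $t$, and none below $y\wedge(p\vee z)$. But all atoms
  below $y$ are prime, by Lemma~\ref{lem:closed}. Hence
  $y\wedge(p\vee z)=\bot$, and \eqref{SymPC} with $x:=p$ gives
  \[
    p\leq(p\wedge(y\vee t))\vee(p\wedge z)\leq y\vee t,
  \]
  the last step because $p\wedge z\leq t$.

  Take a minimal join-cover $p\step{D_0}r$ refining $\{y,t\}$. The
  atoms below $y$ are the primes in $C_0$, and no prime is below $t$.
  Therefore $D_0\subseteq C_0$ and $r\leq t\leq p\vee\bv C_0$. As
  $r\leq z$, the atom $r$ has a minimal join-cover inside
  $C_1\cup\{q\}$. By (P1), it has the form $r\step{D_1}q$ with
  $D_1\subseteq C_1$. Now
  \[
    p\leq\bv D_0\vee\bv D_1\vee q,
  \]
  so the minimality of $C_0\sqcup C_1\sqcup\{q\}$ forces $D_0=C_0$ and
  $D_1=C_1$.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
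  Lemmas~\ref{lem:one} and~\ref{lem:split} give (P1) and (P3). When
  $C_1=\emptyset$, the atom $r$ of Lemma~\ref{lem:split} is below $q$,
  hence equal to it. Thus
  \begin{equation}\label{eq:exchange}
    p\step{C}q\quad\text{implies}\quad q\leq p\vee\bv C.
  \end{equation}
  For (P2), let $p\step{C}q$. By \eqref{eq:exchange} and (P1), we have
  $q\step{D}p$ for some $D\subseteq C$. Applying \eqref{eq:exchange} to
  this cover gives $p\leq q\vee\bv D$, so $D=C$ by minimality.
\end{proof}

\section{Validity of the equations}
\label{sec:valid}

For $u\in L$, let $u^\circ\leq u$ be the join of the primes below $u$.
A prime below $\dl(z)$ is below $z_0\wedge z_1$ or $z_0\wedge z_2$, so
\begin{equation}\label{eq:dist}
  \dl(z)^\circ\leq\dr(z).
\end{equation}

\begin{lemma}\label{lem:rules}
  Suppose that \textup{(P1)--(P3)} hold, and let $p$ be an atom.
  \begin{enumerate}
  \item[(a)] If $p\leq u_1\vee\dots\vee u_n$, then
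    $p\leq u_i\vee\bv_{j\neq i}u_j^\circ$ for some $i$.
  \item[(b)] If $p\leq u^\circ\vee v$ and $p\vee u\leq s$, then
    $p\leq u\vee(v\wedge s)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) A minimal join-cover of $p$ refining $\{u_1,\dots,u_n\}$ has at
  most one non-prime member. Choose $u_i$ above that member, or
  arbitrarily if there is none.

  (b) This is clear if $p\leq u$ or $p\leq v$. Otherwise a minimal
  join-cover of $p$ refining $\{u^\circ,v\}$ is non-trivial, so it has
  the form $p\step{C}q$. If $q\leq u^\circ$, then $q$ would have a
  minimal join-cover made of primes, against (P1). So $q\leq v$. Write
  $C=C_0\sqcup C_1$ with $\bv C_0\leq u$ and $\bv C_1\leq v$, and use
  (P3) to get $p\step{C_0}r\step{C_1}q$. Then
  $r\leq q\vee\bv C_1\leq v$, while (P2) gives
  $r\leq p\vee\bv C_0\leq s$. Hence
  $p\leq\bv C_0\vee r\leq u\vee(v\wedge s)$.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
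  For each equation, let $p$ be an atom below its left-hand side; in
  particular $p\leq x$. We use Lemma~\ref{lem:rules} to place $p$ below
  the right-hand side.

  \eqref{Unjp}. By (a) and \eqref{eq:dist}, the inequality
  $p\leq\dl(y)\vee\dl(z)\vee w$ remains true after one of the two
  occurrences of $\dl$, suitably chosen, is replaced by $\dr$.

  \eqref{SymPC}. By (a), and since the equation is symmetric in $y$ and
  $z$, we may assume $p\leq y^\circ\vee z$. Then (b), with
  $s:=x\vee y$, gives $p\leq y\vee(z\wedge(x\vee y))$.

  \eqref{VarRL}. Apply (a) to $y\wedge z$, $y\wedge x$, $z\wedge x$.
  Exchanging $y$ and $z$ if necessary, we may assume that the selected
  joinand is one of the first two. Both are below $y$, so
  $p\leq(z\wedge x)^\circ\vee y$. Then (b), with $s:=x$, gives
  $p\leq(z\wedge x)\vee(y\wedge x)$.

  \eqref{RMod}. By (a) and \eqref{eq:dist}, either
  $p\leq(x\wedge y)\vee\dr(z)$, and we are done, or
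  $p\leq(x\wedge y)^\circ\vee\dl(z)$. In the second case (b), with
  $s:=x$, gives $p\leq(x\wedge y)\vee(x\wedge\dl(z))$, and this element
  is below the right-hand side.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sec:concl}

\subsubsection*{Some limiting examples.}
Neither equation can be dropped from (ii). The diamond $M_3$ is
modular, so it satisfies \eqref{SymPC}, but it has a minimal join-cover
with two non-prime members. In the lattice of convex subsets of a
three-element chain, the only non-trivial minimal join-cover consists
of two primes, so (P1) fails again. This lattice satisfies
\eqref{Unjp}, because our verification of that equation only requires
\emph{at most} one non-prime member in each minimal join-cover.

The equivalence of (i) and (ii) does not extend to all finite lattices.
Take the Boolean lattice with atoms $a,b,c$ and insert a new element
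$j$ between $a\vee b$ and the top $\top$. The join-irreducible elements
are $j$ and the primes $a,b,c$, and the only non-trivial minimal
join-cover is $j\mc\{a,b,c\}$. So, in checking \eqref{Unjp} and
\eqref{SymPC}, the only case that is not immediate is the one where
$j\leq x$ and the join on the left is $\top$. For \eqref{Unjp} we then
have $\dr(y)\vee\dr(z)\vee w=\top$. For \eqref{SymPC} we have, say,
$c\leq y$, so $x\vee y=\top$. Thus both equations hold. However,
\eqref{VarRL} fails: for $x:=j$, $y:=a\vee c$ and $z:=b\vee c$ it reads
$j\leq a\vee b$.

\subsubsection*{Comparison with Santocanale \cite{San}.}
In \cite[\S6]{San}, the passage from (i) to (iii) uses a fifth equation
derived from the axioms, an auxiliary relation between antichains with
an accompanying refinement lemma, and several intermediate properties
of covers, two of which are extracted from \eqref{VarRL} and
\eqref{RMod}. Here these are replaced by one substitution into
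\eqref{Unjp} and two into \eqref{SymPC}. The longer route also gives a
separate characterization for lattices that are not atomistic, which we
have not reproved. By the last example, our two equations would not
suffice for it.

Several ingredients come from \cite{San}. The valuation in
Lemma~\ref{lem:one} is essentially that of \cite[\S5]{San}. The
conclusions of Lemmas~\ref{lem:closed} and~\ref{lem:split} occur, up to
rephrasing, in \cite[\S6]{San} as consequences of all four equations.
The idea of evaluating \eqref{SymPC} on the two halves of a cover is
also found there. What we add is the induction proving
Lemma~\ref{lem:closed} from \eqref{SymPC} alone, and its use to
eliminate the term $y\wedge(p\vee z)$. The argument for
Lemma~\ref{lem:rules}(b) is the one by which \cite{San} verifies
\eqref{SymPC} in $\mathsf R(D,A)$. Once isolated, it replaces the
separate appeals to symmetry and pairwise completeness made there for
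\eqref{VarRL} and \eqref{RMod}.

\subsubsection*{Comparison with Litak et al.\ \cite{LMH}.}
The map $u\mapsto u^\circ$ plays the role of the meet with the header
constant. Lemma~\ref{lem:rules}(a) is an atomwise form of the weak
distributive law of \cite{LMH} involving that constant; compare also
the formula for joins in \cite[\S3]{San}. The four equations are known
to follow from the two header axioms of \cite{LMH}, see
\cite[\S7]{San}, and Section~\ref{sec:valid} is a semantic counterpart
of this fact.

\end{document}
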